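\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\C}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\LL}{\mathcal L}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\ff}{\mathfrak f}
\newcommand{\rr}{\mathfrak r}
\newcommand{\uu}{\mathfrak u}
\newcommand{\s}{\mathfrak s}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\git}{/\!\!/}
\newenvironment{stat}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\smallskip}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newcommand{\pf}{\par\smallskip\noindent\textbf{Proof.}\ }
\newcommand{\epf}{\hfill$\square$\par\medskip}

\title{Actions of Simple Groups on Projective Manifolds\\ up to the Dimension of the Flag Variety}
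\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $G$ be a simple, simply connected complex algebraic group with Borel subgroup $B$, and let $X$ be a smooth connected projective variety of dimension $n$ on which $G$ acts non trivially. We ask for a description of all such $X$ when $n$ is not too large compared with $G$.

Let $r_G$ be the least codimension of a proper parabolic subgroup. Andreatta [An] proved that $n\ge r_G$, that $X$ is homogeneous if $n=r_G$, and, in his main theorem (4.1), listed the varieties with $n=r_G+1$ for the classical groups. The case of $SL(n)$ is due to Mabuchi [Ma], and the exceptional groups were added by Watanabe [Wa]. For $n=r_G+2$ the quasi-homogeneous varieties of $SL(2)$ and $SL(3)$ were found in [M-U], [Na1], [Na2], and [An] proposes the same problem for the other classical groups. For affine varieties one knows more: Kraft, Regeta and Zimmermann [K-R-Z] describe by means of $\C^*$-actions those whose non trivial orbits are highest weight orbits. For $SL$ and $Sp$ this covers the dimensions up to about $2r_G$.

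In this paper we treat every simple group and every $n\le\dim G/B$. For $SL(m)$ the bound $m$ is thus replaced by $m(m-1)/2$, and for $E_8$ the bound $58$ by $120$. To each set $\Sigma$ of simple roots we attach a reductive group $K$ of rank $\operatorname{rk}G-|\Sigma|$ and one flat family $H\to R$ of affine $G$-varieties, with an action of $K$. The theorem (4.1) says that, unless $X=G/B$, there is a non empty $\Sigma$ such that
$$X=\Omega/K,\qquad \Omega\subset H\times_RY .$$
Here $Y$ is a smooth $K$-variety over $R$ of dimension at most $n-r_G$, and $\Omega$ is a semistable locus on which $K$ acts freely. There is a canonical choice of $\Sigma$, the type of $X$, and then $X$ and the pair $(Y\to R,\Omega)$ determine each other. The theorem holds in fact in any dimension, but it is a tautology when the type is empty. This happens in every dimension above $\dim G/B$, so that bound is the exact range in which a reduction always takes place. One cannot expect a list in this range, since every smooth projective $K$-variety occurs as $Y$.

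The base $R$ is given by explicit equations for all $\Sigma$. We solve them only in two series of cases, in section 5. In the first $G$ is classical, $H$ is a space of vectors and covectors, and $R$ is the space of their scalar products; this covers, for instance, all actions of $SL(m)$ with $n<\binom m2-\lfloor m/2\rfloor$. In the second $K=\C^*$. It gives back the classification for $n=r_G+1$ when $G\neq SL(2)$, and it settles the case $n=r_G+2$ for all groups of rank at least three.

We do not use the Minimal Model Program. The main point is that the stabilizer of a general point contains a normal subgroup which is a deformation of a fixed subgroup of a parabolic group. Several ideas come from elsewhere. We rely on the local structure theorem of Brion, Luna and Vust [B-L-V] and of Knop [Kn], and the proof of (2.2) follows Knop's. A closely related ideal of a reductive stabilizer is Losev's essential part [Lo]. When $K$ is a torus, $H\to R$ is a family of the kind studied by Alexeev and Brion [A-B], Jansou [Ja], and Bravi and Cupit-Foutou [B-C]. The form of the result recalls Brion's description of the Cox ring of a spherical variety by base change [Br] and, for the classical groups, the multiaxial actions of differential topology [Da].

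\section*{1. Notation and preliminaries.}

Everything is over $\C$. Let $G$ be a connected reductive group, with maximal torus $T\subset B$ and set of simple roots $\Delta$. For $\Theta\subset\Delta$ let $P_\Theta\supset B$ be the parabolic subgroup whose Levi subgroup $L_\Theta$ has simple roots $\Theta$. Put $M_\Theta=[L_\Theta,L_\Theta]$, let $U^-_\Theta$ be the unipotent radical of the opposite parabolic subgroup, and put $U^-=U^-_\emptyset$.

\head{Definition (1.1)} Let $X$ be an irreducible $G$-variety. A \emph{cell of type $\Theta$} is a non empty open subset $U_\Theta^-C\simeq U^-_\Theta\times C$, where $C$ is a locally closed $L_\Theta$-stable subvariety on which $M_\Theta$ acts trivially. Cells exist by the local structure theorem ([Kn], \S2; [Ti], \S4). The stabilizer in $U^-$ of a point of the cell is conjugate in $U^-$ to $U^-\cap M_\Theta$, and its image in $U^-/[U^-,U^-]$ determines $\Theta$. So $\Theta$ is an equivariant birational invariant of $X$. We call it the \emph{type} $\Sigma(X)$.

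\begin{stat}{Lemma (1.2)} If $X$ has type $\Theta$ then $\dim X\ge\dim G/P_\Theta$, with equality only for $X=G/P_\Theta$.
\end{stat}
\pf The inequality is clear. If equality holds, $C$ is a point $x$ and $\g_x$ is a $T$-stable complement of $\uu_\Theta^-$. Hence $G_x=P_\Theta$, and the orbit of $x$ is open and complete.\epf

\begin{stat}{Lemma (1.3)} Let $X$ be smooth and projective of type $\Theta$, and let $x_0$ be a $B$-fixed point, with stabilizer $P_\Gamma$.

a) There is an affine $L_\Gamma$-stable subvariety $S\ni x_0$ such that $U^-_\Gamma\times S\to X$ is an open immersion. There is an equivariant \'etale map $\eta$ from $S$ to an $L_\Gamma$-module $E$ such that $S=E\times_{E\git L_\Gamma}S\git L_\Gamma$.

b) The $L_\Gamma$-variety $E$ has type $\Theta$. In particular $\Theta\subset\Gamma$.

c) If $X_1\subset X$ is non empty, open and $U^-$-stable, then $x_0$ lies in the closure of $X_1^{M_\Theta}$.
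\end{stat}
\pf Part a) is the local structure theorem at a closed orbit [B-L-V], followed by Luna's slice theorem at the fixed point $x_0\in S$ [Lu].

If $C_E$ defines a cell of $E$, then $C=\eta^{-1}(C_E)$ defines a cell of $X$ of the same type, because a connected group acts trivially on the finite fibres of $\eta$. This gives b).

The vector space $E^{M_\Theta}$ meets the cell of $E$, and $S^{M_\Theta}\to E^{M_\Theta}$ is \'etale. So $x_0$ lies in the closure of $(U^-_\Theta)^{M_\Theta}\times C$. This set is irreducible and meets $X_1$, which gives c).\epf

From now on $G$ is semisimple and simply connected. Fix $\Sigma\subset\Delta$ and put $M=M_\Sigma$. Let $\partial\Sigma$ be the set of simple roots outside $\Sigma$ which are joined to $\Sigma$ in the Dynkin diagram. Define $h\in\operatorname{Lie}T$ by $\alpha(h)=1$ for $\alpha\in\partial\Sigma$ and $\alpha(h)=0$ for the other simple roots. It defines a grading $\g=\bigoplus\g_i$, and $\g_1$ generates $\g_{>0}$. Let $Q$, $Q^-$, $L$, $Q_u^-$ be the connected subgroups with Lie algebras $\g_{\ge0}$, $\g_{\le0}$, $\g_0$, $\g_{<0}$. Then $M$ is normal in $L$, and we put
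$$K=L/M,\qquad \n_\Sigma=\m\oplus\g_{>0},\qquad d=\dim\n_\Sigma .$$

For an $M$-module $A$ we denote by $A^\sharp$ the sum of its non trivial irreducible submodules. We have $\g_0^\sharp=\m$. We also have $\g_1^\sharp=\g_1$, since the lowest weights of the $L$-module $\g_1$ are the roots in $\partial\Sigma$.

Let $V_\lambda$ be the irreducible $G$-module of highest weight $\lambda$, and $V_\lambda^{top}$ the top eigenspace of $h$ in it. This is the space of invariants of $\g_{>0}$, and it is the irreducible $L$-module of highest weight $\lambda$. It is a $K$-module exactly when $\lambda\perp\Sigma$. Since $G$ is simply connected, the sum of these $K$-modules is faithful.

\head{Definition (1.4)} A simple root $\alpha\notin\Sigma$ is \emph{special} for $\Sigma$ if its connected component in $\Sigma\cup\{\alpha\}$ is a diagram $\{\alpha,\beta\}$ of type $A_2$.

\begin{stat}{Lemma (1.5)} a) If $\lambda\perp\Sigma$ then $H^1(\n_\Sigma,V_\lambda)=0$.

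b) The $L$-module $H_2(\g_{>0})^M$ is generated by the classes of the root vector products $e_\alpha\wedge e_{\alpha+\beta}$, with $\alpha$ special and $\beta$ as in (1.4).
\end{stat}
\pf We use Kostant's theorem [Ko] in degrees one and two.

The highest weights of $H^1(\g_{>0},V_\lambda)$ are $\lambda-(\langle\lambda,\alpha^\vee\rangle+1)\alpha$, with $\alpha\in\partial\Sigma$. None of them is orthogonal to $\Sigma$. As $\m$ is semisimple, $H^1(\n_\Sigma,V_\lambda)=H^1(\g_{>0},V_\lambda)^M=0$.

The lowest weight vectors of $H_2(\g_{>0})$ have the form $e_\alpha\wedge e_{s_\alpha\beta}$, with $\alpha\in\partial\Sigma$ and $\beta\ne\alpha$ simple. The weight is $\beta+(1-\langle\beta,\alpha^\vee\rangle)\alpha$. Suppose it is orthogonal to $\Sigma$. Pairing with a neighbour of $\alpha$ in $\Sigma$ shows that this neighbour is $\beta$, and that $(1-\langle\beta,\alpha^\vee\rangle)\langle\alpha,\beta^\vee\rangle=-2$. So the edge between them is simple. No other root of $\Sigma$ can be joined to $\alpha$ or to $\beta$, hence $\alpha$ is special.\epf

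\section*{2. The family attached to a set of simple roots.}

For a subspace $\n\subset\g$ let $\gr\n\subset\g$ be its graded space for the filtration by the $\g_{\le i}$.

\head{Definition (2.1)} In the Grassmannian $Gr(d,\g)$ we consider, with reduced structure,
$$\UU_0=\{\text{subalgebras }\n \text{ with }\gr\n=\n_\Sigma\},\qquad R=\{\n\in\UU_0:\ \n\perp h\},\qquad \UU=G\cdot \UU_0 .$$
Orthogonality refers to the Killing form. We write $\n_r$ for the subalgebra given by $r\in R$, and $o\in R$ for the point $\n_\Sigma$.

\medskip
The subspaces with given graded space form an affine space, in which $\UU_0$ and $R$ are closed. The group $Q^-$ acts on $\UU_0$ and $L$ acts on $R$. The one parameter subgroup generated by a multiple of $h$ contracts both to $o$. We do not assume that $R$ is irreducible.

\begin{stat}{Lemma (2.2)} The action gives an isomorphism $Q_u^-\times R\simeq\UU_0$. Every $\n_r$ contains $\m$ and is generated by $\n_r^\sharp$.
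\end{stat}
\pf Let $\n\in\UU_0$. The space $\n\cap\g_{\le0}$ lies in $\m+\g_{<0}$, so it is orthogonal to $h+\g_{<0}$. Moreover $\n/(\n\cap\g_{\le0})=\g/\g_{\le0}$ is dual to $\g_{<0}$. Hence exactly one point of $h+\g_{<0}$ is orthogonal to $\n$. This defines a $Q^-$-equivariant morphism $\UU_0\to h+\g_{<0}\simeq Q^-/L$ with fibre $R$, which proves the first claim.

It follows that the stabilizer of $r\in R$ in $Q^-$ lies in $L$. So $\n_r\cap\g_{\le0}\subset\g_0$, and this intersection equals $\m$. Finally $\gr(\n_r^\sharp)$ contains $\m+\g_1$, which generates $\n_\Sigma$.\epf

In particular $L$ acts on $R$ through $K$. The algebra $\n_r$ is perfect, so it is the Lie algebra of a closed connected subgroup $N_r$. This group has no non trivial characters, and it is generated by the $N_r$-conjugates of $M$.

\begin{stat}{Lemma (2.3)} Let $r\in R$.

a) If $\lambda\perp\Sigma$, the projection $V_\lambda^{N_r}\to V_\lambda^{top}$ is an isomorphism, and its inverse depends regularly on $r$. Otherwise $V_\lambda^{N_r}=0$.

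b) The set $Q^-N_r$ is open in $G$, and $Q^-\cap N_r=M$.

c) If $g\cdot\n_r\in\UU_0$ then $g\in Q^-N_r$. If $g\cdot\n_r\in R$ then $g\in LN_r$.
\end{stat}
\pf a) Filter $V_\lambda$ by the eigenvalues of $h$. The cochain complex of $\n_r$ with values in $V_\lambda$ is then filtered, and its graded complex is that of $\n_\Sigma$. Thus $\gr(V_\lambda^{\n_r})\subset V_\lambda^{\n_\Sigma}$, with equality if $H^1(\n_\Sigma,V_\lambda)=0$. Now apply (1.5). The spaces $V_\lambda^{\n_r}$ are kernels of constant dimension over a reduced base, so they form a vector bundle.

b) We have $\g_{\le0}+\n_r=\g$. An element of $Q^-\cap N_r$ fixes $r$, so it lies in $L$. By a) it acts trivially on all $V_\lambda^{top}$ with $\lambda\perp\Sigma$, so it lies in $M$.

c) The double cosets $Q^-gN_r$ and $Q^-N_r$ are both open, hence equal. The last claim follows from (2.2).\epf

Let $A$ be the algebra of regular functions $f$ on $G\times R$ such that $f(gx,r)=f(g,r)$ for all $x\in N_r$. Put
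$$H=\operatorname{Spec}A,\qquad \mu:H\to R .$$
Write $[g,r]\in H$ for the image of $(g,r)$, and let $F$ be the set of these points. The group $G$ acts by left translations, and $K$ acts by $k\cdot[g,r]=[gk^{-1},kr]$. The two actions commute. The map $\mu$ is $G$-invariant and $K$-equivariant.

\begin{stat}{Proposition (2.4)} The map $\mu$ is flat and of finite type. Its fibre over $r$ is a normal irreducible variety which contains $G/N_r$ as an open orbit, with complement of codimension at least two. The set $F$ is open, and the maps $G\times R\to F\to R$ are smooth and surjective.
\end{stat}
\pf By (2.3),
$$A\simeq\bigoplus_{\lambda\perp\Sigma}V_\lambda^*\otimes V_\lambda^{top}\otimes\OO(R).$$
So $A$ is a free $\OO(R)$-module with fibres $\OO(G)^{N_r}$.

In the fibre at $o$ the summands are irreducible $G\times K$-modules. The product of highest weight vectors of the summands $\lambda$ and $\lambda'$ is a non zero element of the summand $\lambda+\lambda'$. So this fibre is generated by the summands with $\lambda$ fundamental. Now $h$ gives $A$ a non negative grading for which $\OO(R)_0=\C$. By the graded Nakayama lemma the same summands generate $A$ as an $\OO(R)$-algebra.

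Since $N_r$ has no characters, $G/N_r$ is quasi-affine. Its ring of functions is normal and finitely generated, so $G/N_r$ is open in the spectrum, with complement of codimension at least two ([Gr], \S4). The map $G\times R\to H$ is smooth on each fibre over $R$, and both sides are flat over $R$. Hence it is smooth.\epf

We will often use that a morphism which is constant on the fibres of a smooth surjection of reduced schemes of finite type factors through that surjection. For instance $[g,r]\mapsto g\cdot\n_r$ is a morphism on $F$.

\begin{stat}{Proposition (2.5)} The set $\UU$ is closed in $Gr(d,\g)$, and $\UU_0$ is the complement in $\UU$ of a Pl\"ucker hyperplane. The map $F\to\UU$ is a principal $K$-bundle, trivialized over $\UU_0=Q_u^-\times R$ by the section $(u,r)\mapsto[u,r]$.
\end{stat}
\pf By (2.3) b), $\UU_0$ is dense in $\overline\UU$. Let $v_0$ be the Pl\"ucker vector of $\n_\Sigma$. A subspace has graded space $\n_\Sigma$ exactly when it has a Pl\"ucker vector equal to $v_0$ plus terms of smaller $h$-weight. So $\overline\UU$ lies in the span of $v_0$ and of these terms, and $\UU_0$ is the part where the coefficient of $v_0$ is non zero.

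Let $\n\in\overline\UU$ be fixed by $B$. Take an irreducible component containing it, an equivariant projective resolution $X$ of this component, and a $B$-fixed point $x_0\in X$ over $\n$. The component meets $\UU_0$ in a set $Q_u^-\times R'$, and $M$ acts trivially on $R'$. So the type of $X$ contains $\Sigma$. By (1.3) c), $\n$ is a limit of points of $\UU_0^M=(Q_u^-)^M\times R$, and therefore $\m\subset\n$. Being $B$-stable, $\n$ also contains $[\m,\g_1]=\g_1$. Thus $\n=\n_\Sigma$, by dimension. Every orbit closure in $\overline\UU$ therefore meets the open set $\UU_0$, and $\overline\UU=\UU$.

The map $Q_u^-\times K\times R\to F$, $(u,k,r)\mapsto[uk,r]$, is an open immersion on each fibre over $R$ by (2.3) b). Hence it is an open immersion. Its image is the preimage of $\UU_0$ by (2.3) c). As $[uk,r]=k^{-1}\cdot[u,kr]$, this gives the trivialization. The translates of $\UU_0$ cover $\UU$.\epf

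\section*{3. General stabilizers and linear actions.}

In this section $X$ is a smooth irreducible quasi-projective $G$-variety of type $\Theta$.

\head{Definition (3.1)} The set $\Sigma$ is \emph{admissible} for $X$ if it is a union of connected components of $\Theta$ and every root which is special for $\Sigma$ is special for $\Theta$.

\medskip
For instance $\Theta$ itself is admissible, and so is any component of $\Theta$ with at least two nodes. Assume that $\Sigma$ is admissible. Then $\g_{<0}\subset\uu^-_\Theta$ and $(\uu_\Theta^-)^\sharp=\g_{<0}^\sharp$. Put
$$Z=\{x\in X^M:\ \text{the action map }\g_{<0}^\sharp\to(T_xX)^\sharp\text{ is bijective}\}.$$
This set is open in the smooth variety $X^M$ and stable under $L$, and the map $Q_u^-\times Z\to X$ is smooth. Let $X_1=U_\Theta^-\times C$ be a cell. It is $Q_u^-$-stable, so it meets every component of $Z$. Hence the irreducible set $X_1^M=(U^-_\Theta)^M\times C$ is a dense open subset of $Z$.

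\begin{stat}{Lemma (3.2)} For $x\in Z$ let $\n_x$ be the subalgebra generated by $\g_x^\sharp$. It is a perfect ideal of $\g_x$, it belongs to $\UU_0$, and it depends regularly on $x$.
\end{stat}
\pf Put $\h=\g_x$. Since $\h=\h^\sharp\oplus\h^M$ and $\m\subset\h^\sharp=[\m,\h]$, the algebra $\n_x$ is a perfect ideal.

By the definition of $Z$ we have $\g^\sharp=\h^\sharp\oplus\g^\sharp_{<0}$. So there is a unique linear map $\sigma_x:\g_1\to\h^\sharp$ with $\sigma_x(v)-v\in\g_{<0}$. It is $M$-equivariant and regular in $x$, and $\sigma_{lx}=l\sigma_xl^{-1}$ for $l\in L$.

Let $\ff=\bigoplus_{i\geq 1}\ff_i$ be the free Lie algebra on $\g_1$, and let $\rr$ be the kernel of the natural surjection $\pi:\ff\to\g_{>0}$. Extend $\sigma=\sigma_x$ to a homomorphism $\ff\to\h$. Then $\sigma(\xi)\in\pi(\xi)+\g_{<i}$ for $\xi\in\ff_i$. Put $\n^{(i)}=\m+\sigma(\ff_1+\dots+\ff_i)$. Subtracting leading terms one at a time, and using $\h^\sharp\cap\g_{<0}=0$, we get
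$$\h^\sharp\cap\g_{\le i}\subset\n^{(i)}\qquad(i\ge0).\eqno(1)$$
So the subalgebra $\bigcup\n^{(i)}$ is $\n_x$, and $\gr\n_x\supset\n_\Sigma$. We claim that
$$\sigma(\rr_i)\subset\n^{(i-1)}\qquad\text{for all } i.\eqno(2)$$
Granting this, $\n_x=\m\oplus\sigma_x(\mathfrak c)$ for a fixed graded complement $\mathfrak c$ of $\rr$ in $\ff$. Thus $\dim\n_x=d$ and the lemma follows.

Since $[\sigma(\ff_1),\n^{(i-1)}]\subset\n^{(i)}$, it is enough to check (2) on homogeneous generators of the ideal $\rr$. By Hopf's formula $\rr/[\ff,\rr]=H_2(\g_{>0})$. So by (1.5) the ideal is generated by $\rr^\sharp$ and by the $L$-translates of the elements $[e_\alpha,e_{\alpha+\beta}]\in\ff_2$ with $\alpha$ special. For $\xi\in\rr_i^\sharp$ we have $\sigma(\xi)\in\h^\sharp\cap\g_{\le i-1}$, and (1) applies. For the other generators we will show that
$$z:=[\sigma_x(e_\alpha),\sigma_x(e_{\alpha+\beta})]=0\qquad\text{for all }x\in Z.$$
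As $Z$ is $L$-stable, $\sigma_x$ then kills all the translates as well.

By density we may assume $x\in X_1^M$, so that $\h\cap\uu^-_\Theta=0$. Let $\s\simeq\mathfrak{sl}_3$ be the subalgebra with simple roots $\alpha,\beta$, and let $\uu'=\uu^-_{\Theta\cup\{\alpha\}}$. Since $\alpha$ is special for $\Theta$, we have $\uu_\Theta^-=(\s\cap\g_{-1})\oplus\uu'$. Hence the Lie algebra $\h\cap(\s\oplus\uu')$ projects isomorphically onto a subalgebra $\bar\h\subset\s$, and $\bar\h\cap\g_{-1}=0$.

Both $\sigma(e_\alpha)$ and $\sigma(e_{\alpha+\beta})$ lie in $\h\cap(\s\oplus\uu')$. They span a standard module for the $\mathfrak{sl}_2$ of $\beta$. So the image $\bar z$ of $z$ commutes with this $\mathfrak{sl}_2$, and it is a multiple of the grading element of $\s$. If $\bar z\neq0$ then $\bar\h$ is graded. The images of $\sigma(e_\alpha)$ and $\sigma(e_{\alpha+\beta})$ then have no component in degree $-1$, and $\bar z=[e_\alpha,e_{\alpha+\beta}]=0$, a contradiction. Therefore $\bar z=0$ and $z=0$.\epf

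A finite dimensional Lie algebra has only finitely many perfect ideals. Indeed a perfect ideal is generated, as an ideal, by its intersection with a fixed Levi subalgebra.

For a $K$-variety $Y$ with an equivariant map $\rho:Y\to R$ we write
$$H_Y=H\times_RY,\qquad F_Y=F\times_RY .$$
The group $G$ acts on the first factor, and $K$ acts on both.

\begin{stat}{Proposition (3.3)} There is a $G$-equivariant rational map $\varphi:X\dashrightarrow\UU$ whose domain $X^\circ$ contains $Z$, with $\varphi(x)=\n_x$ on $Z$. The complement of $X^\circ$ has codimension at least two. The set $Y=\varphi^{-1}(R)$ is a smooth irreducible $K$-variety contained in $Z$, and $\varphi^{-1}(\UU_0)=Q_u^-\times Y$. With $\rho=\varphi|_Y$, the map
$$p:F_Y\to X^\circ,\qquad([g,r],y)\mapsto gy$$
is the pull-back by $\varphi$ of the principal $K$-bundle $F\to\UU$.
\end{stat}
\pf On the cell $X_1$ put $\varphi(ux)=u\cdot\n_x$, for $u\in U^-_\Theta$ and $x\in C$. This agrees with $x\mapsto\n_x$ on $X_1^M$. For fixed $x\in X_1$, the map $g\mapsto g^{-1}\varphi(gx)$ is defined on an open subset of $G$ containing $1$. Its values are perfect ideals of $\g_x$, so it is constant. Thus $\varphi$ is equivariant.

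The composition of $\varphi$ with the smooth map $Q_u^-\times Z\to X$ is the morphism $(u,x)\mapsto u\cdot\n_x$. So $\varphi$ is regular along $Z$. The claim on the codimension holds because $\UU$ is projective.

By continuity $\varphi(x)\subset\g_x$ for all $x\in X^\circ$. So $N_{\rho(y)}$, and in particular $M$, fixes $y\in Y$, and $p$ is well defined. By (2.2), $\varphi^{-1}(\UU_0)=Q_u^-\times Y$, which gives the claims on $Y$. Finally the $G$-equivariant map $F_Y\to F\times_\UU X^\circ$ is an isomorphism over $\UU_0$, where both sides are $K\times Q_u^-\times Y$. Hence it is an isomorphism.\epf

To understand the points outside $X^\circ$ we need the case of a representation.

\begin{stat}{Proposition (3.4)} Let $X=E$ be a $G$-module, and assume that $\Sigma$ meets every connected component of $\Delta$. Then there is a closed subvariety $E_1\subset Y$ which maps isomorphically onto $E\git G$ and for which $p$ induces an isomorphism $F\times_RE_1\simeq E^\circ$. In particular $G\times E_1\to E^\circ$ is smooth and surjective, and the stabilizer of $y\in E_1$ is $N_{\rho(y)}$.
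\end{stat}
\pf The map $\varphi$ is invariant under scalars, again by the finiteness of the set of perfect ideals. Write its Pl\"ucker coordinates as polynomials without a common factor. Their common zeros form $E\setminus E^\circ$. By (2.5), $Q_u^-\times Y$ is the set where one polynomial does not vanish, so $Y$ is affine. Moreover
$$\OO(Y)^K=\OO(F_Y)^{G\times K}=\OO(E^\circ)^G=\OO(E)^G .$$
So $K\times\C^*$ has only constant invariants on $Y$. Its unique closed orbit is the closed $K$-orbit $Ky$ lying over the image of $0$ in $E\git G$. By Luna's theorem ([Lu], III.1), $Y$ is a homogeneous vector bundle over this orbit. That is, $Y=K\times^{K_y}E_1$, with $K_y$ reductive and $E_1$ a $K_y$-module. It remains to show that $K_y$ is trivial.

Let $\mathcal A$ be the vector bundle on $E^\circ$ associated with $p$ and a faithful representation of $K$. Its direct image on $E$ is a coherent $G\times\C^*$-equivariant sheaf, and so it has a finite equivariant free resolution. Hence the $G_y$-module $\mathcal A_y$ is the restriction of a virtual $G$-module. It follows that there is an invariant quadratic form $b$ on $\g$ with the following property: for every one parameter subgroup $\gamma$ of $G_y$, the sum of the squares of the weights of $\gamma$ on $\mathcal A_y$ is $b(\gamma)$.

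The form $b$ is a combination of the Killing forms of the simple factors. The group $M$ acts trivially on $\mathcal A_y$ and contains a one parameter subgroup of each simple factor. Therefore $b=0$. On the other hand $L_y$ acts on $\mathcal A_y$ through a faithful representation of $K_y=L_y/M$. So $K_y$ contains no non trivial torus, and being reductive it is finite.

Now $F\times_RE_1\to E^\circ$ is a connected \'etale cover with group $K_y$. Since $E\setminus E^\circ$ has codimension at least two, $E^\circ$ is simply connected. Thus $K_y$ is trivial.\epf

\section*{4. The classification.}

A \emph{$\Sigma$-datum} is a triple $(Y,\rho,\Omega)$ of the following kind. The variety $Y$ is a smooth irreducible $K$-variety, and $\rho:Y\to R$ is an equivariant morphism. The set $\Omega$ is a smooth $G\times K$-stable open subset of $H_Y$ which contains $F_Y$ and is a principal $K$-bundle over a projective variety $\Omega/K$. An isomorphism of data is an isomorphism of $K$-varieties over $R$ which respects $\Omega$.

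\begin{stat}{Theorem (4.1)} Let $G$ be semisimple and simply connected, and let $X$ be a smooth connected projective $G$-variety of dimension $n$.

1) Let $\Sigma$ be admissible for $X$, for instance $\Sigma=\Sigma(X)$. Then $X$ is $G$-isomorphic to $\Omega/K$ for a $\Sigma$-datum $(Y,\rho,\Omega)$, which is unique up to isomorphism. One has $\dim Y=n-\dim G/Q$, and $\Omega$ is the semistable locus of $H_Y$ for the pull-back of an ample $K$-linearized line bundle on $Y$.

2) For every $\Sigma\subset\Delta$, the assignment $(Y,\rho,\Omega)\mapsto\Omega/K$ is a bijection from the isomorphism classes of $\Sigma$-data with $Y$ of empty type onto the isomorphism classes of smooth connected projective $G$-varieties of type $\Sigma$.

3) If $n\le\dim G/B$ and $X\neq G/B$, then $\Sigma(X)$ is not empty.
\end{stat}
\pf Part 3) is (1.2). For the rest we proceed in three steps. In the first two, $Y$, $\rho$ and $p$ are those of (3.3). Recall that, on a smooth variety, an isomorphism of principal $K$-bundles defined outside codimension two extends uniquely, because $K$ is affine.

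\medskip\noindent
\emph{First step. The bundle $p:F_Y\to X^\circ$ extends to a $G$-equivariant principal bundle $\hat X\to X$, and the inclusion $F_Y\subset H_Y$ extends to a morphism $j:\hat X\to H_Y$.}

Let $x_0$ be a $B$-fixed point, and take $\Gamma$ and $\eta:S\to E$ as in (1.3). Let $\Delta'$ be the union of the components of $\Gamma$ which meet $\Sigma$. Put $G'=M_{\Delta'}$, a simply connected normal subgroup of $L_\Gamma$. A cell of $E$ for $L_\Gamma$ is also a cell for $G'$, after we absorb into $C$ the unipotent part coming from the other simple factors. So $E$ has type $\Sigma(X)\cap\Delta'$ for $G'$. The set $\Sigma$ is admissible for it, and (3.4) applies to $G'$ and $E$.

We have $S=E\times_{E\git G'}S\git G'$. Put $S_1=\eta^{-1}(E_1)$ and $S^\circ=\eta^{-1}(E^\circ)$. By base change, $S_1\simeq S\git G'$, so the quotient map is a $G'$-invariant retraction $q:S\to S_1$. Also $G'\times S_1\to S^\circ$ is smooth and surjective. For $x\in S_1$ the stabilizer $G'_x$ is generated by the $G'_x$-conjugates of $M$.

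Let $x\in S_1$, and let $\g'$ be the Lie algebra of $G'$. We have $T_xX=\uu_\Gamma^-\oplus T_xS$, and $\eta(x)$ lies in the set $Z$ of $E$. So the action identifies $(T_xX)^\sharp$ with
$$(\uu_\Gamma^-)^\sharp\oplus(\g'\cap\g_{<0})^\sharp=\g^\sharp_{<0}.$$
Thus $S_1\subset Z$, and so $S^\circ\subset X^\circ$. Since $\m\subset\varphi(x)$, the group $M$ acts trivially on $p^{-1}(x)$. Hence all of $G'_x$ acts trivially on it.

Put $\hat S_1=p^{-1}(S_1)$. By what we have just seen, the action map $G'\times\hat S_1\to p^{-1}(S^\circ)$ descends to an isomorphism of principal bundles
$$S^\circ\times_{S_1}\hat S_1\simeq p^{-1}(S^\circ).$$
So $q^*\hat S_1$ extends our bundle from $S^\circ$ to $S$. The projection $F_Y\to Y$ is $G$-invariant, so on $p^{-1}(S^\circ)$ it factors through $\hat S_1$. It therefore extends to $q^*\hat S_1$. Taking the product with $U_\Gamma^-$, we have extended both the bundle and its map to $Y$ over the open set $U_\Gamma^-\times S$.

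The translates of these open sets, as $x_0$ varies, cover $X$, because every orbit closure contains a $B$-fixed point. The complement of $S^\circ$ has codimension at least two. So the extensions agree with $p$ over $X^\circ$ and glue to a bundle $\hat X$ with a map to $Y$. The action of $G$ extends by the same uniqueness, applied on $G\times X$. The map to $H$ extends because $H$ is affine. This defines $j$.

\medskip\noindent
\emph{Second step. The map $j$ is an open immersion onto a semistable locus.}

By (2.4), $H_Y$ is flat over the smooth variety $Y$, with normal irreducible fibres. So it is normal and irreducible. The complement of $F_Y$ has codimension at least two, both in $H_Y$ and in $\hat X$.

Let $\LL$ be an ample $G$-linearized line bundle on $X$. Its restriction to $Y$ is $K$-linearized; let $\LL'$ be the pull-back of this restriction to $H_Y$. Let $\hat\LL$ be the pull-back of $\LL$ to $\hat X$. The groups $N_r$ have no characters, so the action of $G$ on $\LL$ gives a $K$-equivariant isomorphism $\LL'\simeq\hat\LL$ over $F_Y$. It extends to $j^*\LL'\simeq\hat\LL$, and for all $k$
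$$H^0(H_Y,\LL'^k)=H^0(F_Y,\LL'^k)=H^0(\hat X,\hat\LL^k).$$
The bundle $\hat\LL$ is ample, since $\hat X\to X$ is affine. So these sections separate the points of $\hat X$, and $j$ is injective. It is also birational. By Zariski's main theorem it is an isomorphism onto an open set $\Omega$. Thus $(Y,\rho,\Omega)$ is a datum and $\Omega/K=X$.

For $k>0$ let $f\in H^0(H_Y,\LL'^k)^K=H^0(X,\LL^k)$. The set $\Omega_f$ where $f\neq0$ is affine, and its complement in $(H_Y)_f$ has codimension at least two. The complement of a dense affine open set has pure codimension one, so $\Omega_f=(H_Y)_f$. These sets cover $\Omega$, which is therefore the semistable locus.

\medskip\noindent
\emph{Third step. Uniqueness and the converse.}

Let $(Y,\rho,\Omega)$ now be any datum, and put $X=\Omega/K$. By (2.5) the open set $F_Y/K$ contains $Q_u^-\times Y$ as a $Q^-$-stable open subset. So a cell of $Y$ gives a cell of $X$, and
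$$\Sigma(X)=\Sigma\sqcup\Sigma(Y).$$
It thus suffices to prove uniqueness when $\Sigma$ is admissible for $X$.

Let $(Y',\rho',\Omega')$ be the datum constructed from $X$ above. A point $y\in Y$ lies in $Z$, and $\g_y\supset\n_{\rho(y)}$. The spaces $\g_y^\sharp$ and $\n_{\rho(y)}^\sharp$ are both complements of $\g^\sharp_{<0}$ in $\g^\sharp$, so they are equal and $\varphi(y)=\rho(y)$. Hence $Y$ is an open subset of $Y'$.

The principal bundles $\Omega$ and $\Omega'$ then agree over $F_Y/K$, whose complement has codimension at least two. So they are isomorphic, compatibly with their maps to $H$ and to $Y'$. The preimages of $F$ in them are $F_Y$ and $F_{Y'}$. Therefore $Y=Y'$ and $\Omega=\Omega'$.\epf

\head{Remark (4.2)} If $\Omega=F_Y$, then $\varphi$ is a morphism and $\rho$ is projective. Conversely, any smooth irreducible $K$-variety $Y$ with a projective equivariant map to $R$ gives a datum with $\Omega=F_Y$. Indeed $F_Y/K$ is closed in the quasi-projective bundle $F\times^KY$ over $\UU$. Over $\UU_0$ it equals $Q_u^-\times Y$, so it is smooth, and proper over $\UU$. For $\rho\equiv o$ we get $G\times^QY$, with $Y$ an arbitrary smooth projective $K$-variety.

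\head{Remark (4.3)} For $\Sigma=\emptyset$ we have $K=H=G$ and $Y=X$, and the theorem says nothing. The product of $G/B$ with a variety carrying the trivial action has empty type. So the bound in 3) cannot be raised.

\section*{5. Classical groups, and manifolds of dimension $r_G+2$.}

In this section $G$ is simple and acts non trivially on the smooth connected projective variety $X$ of dimension $n$. We begin with the classical groups.

\begin{stat}{Theorem (5.1)} 1) Let $G=SL(V)$ with $\dim V=m$, and let $n<\binom m2-\lfloor m/2\rfloor$. Then (4.1) 1) holds, for some $a,b\geq0$ with $a+b\le m-3$, with
$$K=GL(a)\times GL(b),\quad H=\Hom(\C^a,V)\times\Hom(V,\C^b),\quad R=\Hom(\C^a,\C^b),\quad\mu(e,f)=fe .$$
2) Let $G=Sp(2l)$ or $Spin(2l+1)$, with $l\geq2$ and $n<l(l+1)/2$, or let $G=Spin(2l)$, with $l\ge4$ and $n<l(l-1)/2$. Let $V$ be the standard module. Then (4.1) 1) holds, for some $a<l$, with $K=GL(a)$ and $H=\Hom(\C^a,V)$. The base $R$ is the space of bilinear forms on $\C^a$ with the same symmetry as the form of $V$, and $\mu$ is the pull-back of that form.
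\end{stat}
\pf In case 1), by (1.2), $\Sigma(X)$ has a component with at least two nodes; call it $\Sigma$. In case 2), by (1.2), $\Sigma(X)$ contains the last node, or both last nodes in type $D$; let $\Sigma$ be the union of the components containing them. No root is special for $\Sigma$, so $\Sigma$ is admissible.

We have $V=V_+\oplus W\oplus V_-$, where $M$ is $SL(W)$, $Sp(W)$ or $Spin(W)$, and $Q$ is the stabilizer of $V_+\subset V_+\oplus W$. Put $a=\dim V_+$, and in case 1) put $b=\dim V_-$. The group $K$ is as stated, and $\g^\sharp=\g_{-1}\oplus\m\oplus\g_1$. By (2.2) a point $\n\in\UU_0^M$ is determined by $\n^\sharp$, which is the sum of $\m$ and the graph of an element of $\Hom_M(\g_1,\g_{-1})$. By Schur's lemma this last space is $\Hom(V_+,V_-)^{2}$ in case 1), where $W\not\simeq W^*$, and $\Hom(V_+,V_-)$ in case 2).

For $u,u'\in\Hom(V_+,V_-)$ put $e=(1,0,u):V_+\to V$ and $f=(u',0,1):V\to V_-$. In case 1) the stabilizer of $(e,f)$ in $\g$ is the traceless part of $\Hom(V/\operatorname{im}e,\ker f)$. In case 2) the stabilizer of $e$ is the symmetric or exterior square of $(\operatorname{im}e)^\perp$. These algebras have dimension $d$, and they realize each graph exactly once. So they parametrize $\UU_0^M=(Q_u^-)^M\times R$.

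The group $(Q_u^-)^M=\exp\g_{-2}$ acts on the parameters by $(u,u')\mapsto(u+z,u'-z)$, respectively by $u\mapsto u+z$. The quotient map is $u+u'=fe$, respectively $u\pm{}^tu$, which is the pull-back by $e$ of the form of $V$. This identifies $R$.

Let $w_r$ be the pair $(e,f)$, respectively the map $e$, belonging to $r\in R$. By linear algebra, respectively by Witt's theorem, $[g,r]\mapsto gw_r$ maps $F$ onto the set of pairs, respectively maps, of maximal rank. The stabilizer of $w_r$ lies in $LN_r$ by (2.3) c), and an element of $L$ fixing $w_r$ lies in $M$. So this stabilizer is $N_r$, and the map is bijective, hence an isomorphism. Both sides are open, with complement of codimension at least two, in normal affine varieties. This identifies $H$.\epf

Now let $G$ be any simple group of rank at least two, and let $s_G$ be the least dimension of a variety $G/P$ of Picard number two. Counting roots gives the following table.
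$$\begin{array}{c|ccccccccc}
 &A_l&B_l,C_l&D_4&D_l\ (l\ge5)&E_6&E_7&E_8&F_4&G_2\\ \hline
r_G&l&2l-1&6&2l-2&16&27&57&15&5\\
s_G&2l-1&4l-4&9&4l-6&24&43&84&20&6\\
\dim G/B&l(l+1)/2&l^2&12&l(l-1)&36&63&120&24&6
\end{array}$$
If $n\le s_G$, then by (1.2) either $X$ is homogeneous or its type is $\Sigma=\Delta\setminus\{\alpha\}$ for a simple root $\alpha$. For this $\Sigma$ we have $K=\C^*$. Let $\omega$ be the fundamental weight of $\alpha$, let $V=V_\omega$, and let $D=G/Q\subset\PP(V)$, where $\PP(V)$ is the space of lines. We single out two situations.
\begin{itemize}
\item[(I)] $D$ is a quadric hypersurface. Up to diagram automorphisms the pair $(G,\omega)$ is $(B_l,\omega_1)$, $(D_l,\omega_1)$ with $l\ge3$, $(B_3,\omega_3)$ or $(G_2,\omega_1)$. Let $H'=V$, and let $\mu':H'\to\C$ be the quadratic form.
\item[(II)] The pair $(G,\omega)$ is $(C_l,\omega_2)$ with $l\ge3$, or $(F_4,\omega_4)$. Then $D$ is a hyperplane section of $Gr(2,2l)$, respectively of the Cayley plane $E_6/P_1$, in $\PP(V\oplus\C)$. Let $H'$ be the affine cone over this variety, and let $\mu':H'\to\C$ be the last coordinate.
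\end{itemize}

\begin{stat}{Lemma (5.2)} In the cases (I) and (II) the family $H\to R$ is $H'\to\C$. In all other cases $R$ is a point and $H$ is the affine cone over $D$. The group $K$ acts by scalars.
\end{stat}
\pf Let $\mathcal H$ be the invariant Hilbert scheme of closed $G$-subschemes of $V$ whose coordinate ring is $\bigoplus_{k\ge0}V_{k\omega}^*$ as a $G$-module. For fundamental $\omega$, Th\'eor\`eme 1.1 of [Ja] says that $\mathcal H$ is the affine line in the cases (I) and (II), and a reduced point otherwise. The family $H'\to\C$ is flat, has the cone over $D$ as special fibre, and has pairwise distinct fibres in $V$. So it is the universal family.

By the proof of (2.4), $H$ embeds in $V\times R$ by $[g,r]\mapsto(gv_r,r)$. Here $v_r\in V^{N_r}$ has a fixed highest weight vector as top component. The group $K$ acts on $V$ by scalars, and we get an equivariant morphism $R\to\mathcal H$. It is injective. Indeed if $v_{r'}=gv_r$, then by (2.3) c) we may take $g\in L$. The top components give $g\in M$, so $r=r'$.

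In the cases (I) and (II) consider the smooth variety $\PP(H')$. It contains $D$ as a divisor, so it has type $\Sigma$ by (1.3). The complement of $D$ is an affine orbit, so its stabilizer is a proper reductive subgroup and contains no conjugate of $N_o$. By (3.3), $R$ is not a point. So $R\setminus\{o\}$ is a single $K$-orbit, dense in $R$, and $R\to\mathcal H$ is bijective. Hence it is an isomorphism.\epf

\begin{stat}{Theorem (5.3)} Let $X$ have type $\Delta\setminus\{\alpha\}$; this holds for some $\alpha$ if $n\le s_G$ and $X$ is not homogeneous. Then $X$ is one of the following, with $\dim Y=n-\dim D$.

1) $G\times^QY$, where $Y$ is a smooth projective variety with an action of $K=\C^*$.

2) In the cases (I) and (II), $\{(v,y)\in(H'\setminus0)\times Y:\ \mu'(v)=\rho(y)\}/\C^*$. Here $Y$ is a smooth $\C^*$-variety, and $\rho:Y\to\C$ is a surjective projective morphism, homogeneous of degree $2$ in case (I) and of degree $1$ in case (II).

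3) A variety with fixed points, the normal representation at each of them being $V$. Either $D=\PP(V)$ and the blow-up of $X^G$ is as in 1), or we are in case (I) and this blow-up is as in 2).

Every $Y$ as in 1) or 2) occurs.
\end{stat}
\pf By (5.2), $H\setminus F$ is the vertex $0$. So $X^G$ is the image of $\Omega\setminus F_Y$. If it is empty, (4.2) gives 1) or 2), according as $\rho$ is constant or not. It also gives the last sentence.

Let $(0,y)\in\Omega$. The tangent space of $H_Y$ at this point is the sum of $V$ and a trivial module of dimension at least $\dim Y-\dim R$. Since $\Omega$ is smooth of dimension $\dim D+1+\dim Y$, we get $\dim V\le\dim D+1+\dim R$. So either $D=\PP(V)$, or we are in case (I) and $d\rho(y)\ne0$. The blow-up of $X^G$ has no fixed points, which gives 3).\epf

\begin{stat}{Corollary (5.4)} If moreover $n=\dim D+1$, then $X$ is one of the following:

1) $D\times C$, with $C$ a smooth projective curve, or $\PP(\OO_D\oplus\OO_D(k))$ with $k>0$;

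2) $\PP(V\oplus\C)$, if $D=\PP(V)$;

3) $\PP(V)$ or the smooth quadric in $\PP(V\oplus\C)$, in case (I);

4) $Gr(2,2l)$ or the Cayley plane, in case (II).
\end{stat}
\pf In (5.3) 1) the curve $Y$ has the trivial action or is $\PP^1$. In (5.3) 2) it is an affine line, and $\rho(y)=y$ or, in case (I) only, $\rho(y)=y^2$. In (5.3) 3) we have $n\ge\dim V$, so $D=\PP(V)$. The blow-up then contains an orbit $D$ with normal bundle $\OO(-1)$, so it is $\PP(\OO_D\oplus\OO_D(1))$.\epf

For $\dim D=r_G$ this corollary, together with the homogeneous varieties of dimension $r_G+1$, is the classification of [An] and [Wa] for $G\neq SL(2)$. The homogeneous varieties include the Lagrangian Grassmannian $LG(3,6)$ for $Sp(6)$ and the spinor quadric $\QQ^6$ for $Spin(7)$. These two actions have to be added to the list in the preprint version of [An].

If $G$ has rank at least three then $r_G+2\le s_G$, so (5.3) describes all non homogeneous $X$ of dimension $r_G+2$. With a dense orbit we obtain a short list.

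\begin{stat}{Corollary (5.5)} Let $G$ have rank at least three, let $n=r_G+2$, and assume that $X$ has a dense orbit. Then $(G,X)$ is one of the following, with $k>0$, and all of them occur:

1) $SL(4)$: the three flag varieties of dimension five, $\PP^5$, $\QQ^5$, and $\PP(\OO\oplus\OO(k))$ over $\QQ^4$;

2) $SL(5)$: $Gr(2,5)$ and $Gr(3,5)$;

3) $Sp(6)$: the variety of isotropic planes in $\C^6$, and $\PP(\OO\oplus\OO(k))$ over $LG(3,6)$;

4) $Spin(7)$: the variety of isotropic planes in $\C^7$ and, through the spin representation, $\PP^7$, $\QQ^7$, and $\PP(\OO\oplus\OO(k))$ over $\QQ^6$;

5) $Spin(10)$: the two spinor varieties.
\end{stat}
\pf The homogeneous varieties in the list are all the $G/P$ of dimension $r_G+2$. Suppose $X$ is not homogeneous. Then $K=\C^*$ and $\C(Y)^K=\C(X)^G=\C$, so $\dim Y=1$ and $\dim D=r_G+1$. The only such $D$ are $\QQ^4$ for $SL(4)$, $LG(3,6)$ for $Sp(6)$, and the spinor quadric for $Spin(7)$. Now apply (5.4); all the varieties there except $D\times C$ have a dense orbit.\epf

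In section 5 of [An] it is expected that, for $n\ge5$, no Fano $n$-fold of Picard number one is quasi-homogeneous under $SL(n-1)$. By (5.5) this fails for $n=5,6$. It holds for $n\ge7$, where there is no smooth projective quasi-homogeneous $n$-fold at all.

\section*{References.}
{\small
\begin{description}
\item[{[A-B]}] Alexeev, V., Brion, M., Moduli of affine schemes with reductive group action, J. Algebraic Geom. \textbf{14} (2005), 83--117.
\item[{[An]}] Andreatta, M., Actions of linear algebraic groups on projective manifolds and minimal model program, Osaka J. Math. \textbf{38} (2001), 151--166. We refer to the 1998 preprint, arXiv:math/9811120.
\item[{[B-C]}] Bravi, P., Cupit-Foutou, S., Equivariant deformations of the affine multicone over a flag variety, Adv. Math. \textbf{217} (2008), 2800--2821.
\item[{[Br]}] Brion, M., The total coordinate ring of a wonderful variety, J. Algebra \textbf{313} (2007), 61--99.
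\item[{[B-L-V]}] Brion, M., Luna, D., Vust, Th., Espaces homog\`enes sph\'eriques, Invent. Math. \textbf{84} (1986), 617--632.
\item[{[Da]}] Davis, M., Multiaxial actions on manifolds, Lecture Notes in Math. \textbf{643}, Springer (1978).
\item[{[Gr]}] Grosshans, F., Algebraic homogeneous spaces and invariant theory, Lecture Notes in Math. \textbf{1673}, Springer (1997).
\item[{[Ja]}] Jansou, S., D\'eformations des c\^ones de vecteurs primitifs, Math. Ann. \textbf{338} (2007), 627--667; arXiv:math/0506133.
\item[{[Kn]}] Knop, F., The asymptotic behavior of invariant collective motion, Invent. Math. \textbf{116} (1994), 309--328.
\item[{[Ko]}] Kostant, B., Lie algebra cohomology and the generalized Borel--Weil theorem, Ann. of Math. \textbf{74} (1961), 329--387.
\item[{[K-R-Z]}] Kraft, H., Regeta, A., Zimmermann, S., Small $G$-varieties, arXiv:2009.05559.
\item[{[Lo]}] Losev, I., Computation of the Cartan spaces of affine homogeneous spaces, arXiv:math/0606101.
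\item[{[Lu]}] Luna, D., Slices \'etales, Bull. Soc. Math. France, M\'emoire \textbf{33} (1973), 81--105.
\item[{[Ma]}] Mabuchi, T., On the classification of essentially effective $SL(n)$-actions on algebraic $n$-folds, Osaka J. Math. \textbf{16} (1979).
\item[{[M-U]}] Mukai, S., Umemura, H., Minimal rational threefolds, Lecture Notes in Math. \textbf{1016}, Springer (1983), 490--518.
\item[{[Na1]}] Nakano, T., On equivariant completions of 3-dimensional homogeneous spaces of $SL(2,\C)$, Japan. J. Math. \textbf{15} (1989), 221--273.
\item[{[Na2]}] Nakano, T., On quasi-homogeneous fourfolds of $SL(3)$, Osaka J. Math. \textbf{29} (1992), 719--733.
\item[{[Ti]}] Timashev, D., Homogeneous spaces and equivariant embeddings, Encyclopaedia Math. Sci. \textbf{138}, Springer (2011).
\item[{[Wa]}] Watanabe, K., Actions of linear algebraic groups of exceptional type on projective varieties, Pacific J. Math. \textbf{239} (2009), 391--395.
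\end{description}}

\end{document}
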